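\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ex}{\mathrm{ex}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\e}{\varepsilon}
\newcommand{\vl}{{\vec{\ell}}}
\newcommand{\va}{{\vec{a}}}
\newcommand{\vx}{{\vec{x}}}
\newcommand{\vy}{{\vec{y}}}
\newcommand{\fork}[1]{\langle #1\rangle}

\title{\bf Tur\'an numbers of subdivisions of graphs\\ with bounded degrees on one side}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a graph $F$, let $F^k$ be the graph in which every edge of $F$ has become a path of length $k$. Kang, Kim and Liu conjectured that if $F$ is bipartite and $\ex(n,F)=O(n^{1+\alpha})$, then $\ex(n,F^2)=O(n^{1+\alpha/2})$. We settle two cases of this conjecture.

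First, we extend the theorem of F\"uredi and of Alon, Krivelevich and Sudakov to subdivisions: if $F$ is bipartite and the degrees on one side are at most $s$, then $\ex(n,F^k)=O(n^{1+\frac1k-\frac1{sk}})$ for every $k$. The exponent is best possible. This bound was known for complete bipartite $F$.

Second, we prove the conjecture for the large powers of the height-two trees $T_{r,t}$ throughout the range $r\ge t+2$ of the theorem of Conlon and Janzer. Jiang, Longbrake and Yepremyan recently proved it for $r\geq 2t+3$. More generally, we prove the Bukh--Conlon conjecture for $T_{r,t}^k$ whenever $r\ge t+1$ and $rt-1\ge k(t+1)$.

Our method combines the strong spiders of Jiang and Qiu with a count of pairs of trees that have the same leaves.
\end{abstract}

\section{Introduction}

The \emph{Tur\'an number} $\ex(n,H)$ of a graph $H$ is the maximum number of edges of an $n$-vertex graph with no subgraph isomorphic to $H$. Its asymptotics are known when $H$ is not bipartite, but for most bipartite $H$ even its order of magnitude is unknown. One of the few general results is due to F\"uredi \cite{Furedi} and to Alon, Krivelevich and Sudakov \cite{AKS}: if $F$ is bipartite and all vertices on one side have degree at most $s$, then $\ex(n,F)=O(n^{2-1/s})$. The main source of matching lower bounds is the work of Bukh and Conlon \cite{BC} on \emph{powers} of rooted trees. Here the $p$-th power of a tree is the union of $p$ copies of it that share their roots and are otherwise disjoint. Bukh and Conlon conjectured that their lower bound, recalled in Section \ref{remarks}, is tight for every balanced rooted tree.

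Given a graph $F$ and an integer $k\ge1$, let $F^k$ be obtained from $F$ by replacing its edges with internally disjoint paths of length $k$. Kang, Kim and Liu proposed the following.

\begin{conjecture}[\cite{KKL}]\label{KKL}
If $F$ is bipartite and $\ex(n,F)=O(n^{1+\alpha})$ for some $\alpha>0$, then $\ex(n,F^2)=O(n^{1+\alpha/2})$.
\end{conjecture}

Both conjectures imply the rational exponents conjecture of Erd\H{o}s and Simonovits. That conjecture was recently proved by another route \cite{AB,CJJ}, and Conjecture \ref{KKL} is listed in \cite{CJJ} as one of the problems that remain. The key theorem of that proof implies that if $F$ is connected and bipartite with $\ex(n,F)=O(n^{1+\alpha})$, then $\ex(n,F^k)=O(n^{1+1/(k+1-\alpha)})$. For $0<\alpha<1$ this exponent is larger than the expected one, $1+\alpha/k$.

The expected exponent was obtained for $F=K_{s,t}$ by Conlon, Janzer and Lee \cite{CJL} for $k=2$, by Jiang and Qiu \cite{JQ} for $k=3,4$, and by Janzer \cite{Janzer} for all $k$. These results are the subdivided form of the K\H{o}v\'ari--S\'os--Tur\'an theorem. Our first result is the subdivided form of the theorem of F\"uredi and of Alon, Krivelevich and Sudakov.

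\begin{theorem}\label{main1}
Let $s\ge2$ and $k\ge1$. Let $F$ be a bipartite graph with parts $A,B$ in which at most two vertices of $B$ have degree greater than $s$. Then
\[\ex(n,F^k)=O\big(n^{1+\frac1k-\frac1{sk}}\big).\]
\end{theorem}

Let $T_{r,t}$ be the tree whose center has $r$ children, each of which has $t$ children, and take its leaves as roots. Improving on Jiang, Jiang and Ma \cite{JJM}, Conlon and Janzer \cite{CJ} proved that for $r\ge t+2\geq 3$ every power of $T_{r,t}$ has Tur\'an number $O(n^{1+\frac{rt-1}{r(t+1)}})$. Jiang, Longbrake and Yepremyan \cite{JLY} proved the bound that Conjecture \ref{KKL} predicts for the subdivisions of these graphs when $t\geq 2$ and $r\ge 2t+3$. This left the range $t+2\le r\le 2t+2$ open.

Our second result closes this gap and applies to a larger class. For a bipartite graph $F$ with parts $A,B$, define $F\fork{t}$ as follows. Replace each $a\in A$ by $t$ copies of itself. Then replace each edge $ab$ by a new vertex joined to $b$ and to the $t$ copies of $a$. If $F=K_{r,p}$ with $|A|=r$, then $F\fork{t}$ is the $p$-th power of $T_{r,t}$.

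\begin{theorem}\label{main2}
Let $k,r,t$ be positive integers with $r\ge t+1$ and $rt-1\ge k(t+1)$. Let $F$ be a bipartite graph with parts $A,B$ in which every vertex of $B$ has degree at most $r$. Then
\[\ex\big(n,(F\fork{t})^k\big)=O\big(n^{1+\frac{rt-1}{kr(t+1)}}\big).\]
\end{theorem}

For $k=2$ and $t\ge2$, the hypotheses hold whenever $r\ge t+2$. For $k=1$ and $t\geq 2$, the theorem adds the case $r=t+1$ to the result of \cite{CJ}. Both of our exponents are best possible, as we explain in Section \ref{remarks}. We do not prove Conjecture \ref{KKL} for all bipartite graphs.

We follow the plan of Jiang and Qiu \cite{JQ}, who built on the heavy and light paths of \cite{CJL}. One finds a minimal subtree whose leaves support unusually many copies of it, shows that these copies can be chosen disjoint, and then lengthens the legs that are too short. The obstacle in this plan is that the minimal subtree may be lopsided. We avoid it by sampling a uniformly random \emph{pair} of trees with the same leaves. Given the two centers, the branches of such a pair are independent and identically distributed. So a coincidence that is likely in one branch is likely in all branches at once, and only symmetric subtrees need to be studied.

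Spreading a coincidence by symmetry is an idea of Janzer and Sudakov \cite{JSu}, based on \cite{CL}. The use of log-convexity of walk counts comes from Janzer \cite{Janzer2}. Legs are lengthened in related ways in \cite{JQ,Janzer,JLY}, and embedding by resampling appears in \cite{GJN,WY}. The paper \cite{JLY} also has embedding lemmas for $F^2$ when the neighborhoods of the vertices of $B$ form a partite hypergraph. Apart from Lemma \ref{regular}, our proofs of Theorems \ref{main1} and \ref{main2} are self-contained.

\section{Notation and some basic lemmas}

A \emph{copy} of a graph in $G$ is an injective homomorphism from it to $G$. Let $w_m(x,y)$ be the number of walks of length $m$ from $x$ to $y$ in $G$, and put
\[\Theta_s(m)=\sum_{x,y\in V(G)}w_m(x,y)^s.\]
Note that $\Theta_s(0)=|V(G)|$. We use the following version of the regularization lemma of Erd\H{o}s and Simonovits.

\begin{lemma}[{\cite[Proposition 2.7]{JS}}]\label{regular}
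Let $0<\alpha<1$ and $c\ge1$, and let $n$ be sufficiently large. Every $n$-vertex graph with at least $cn^{1+\alpha}$ edges has a subgraph $G'$ on $m\ge n^{\frac{\alpha-\alpha^2}{2+2\alpha}}$ vertices with $e(G')\ge\frac{2c}5m^{1+\alpha}$ and $\Delta(G')\le K_0\delta(G')$, where $K_0=20\cdot2^{1/\alpha^2+1}$.
\end{lemma}

\begin{lemma}\label{convex}
Let $f(m)=w_m(v,v)$ for a vertex $v$, or let $f(m)=\Theta_s(m)$. If $0\leq a\le m\le b$, where $a<b$ are even, then
\[f(m)\le f(a)^{\frac{b-m}{b-a}}f(b)^{\frac{m-a}{b-a}}.\]
\end{lemma}
\begin{proof}
In both cases $f(m)=u^{T}Q^mu$ for a real symmetric matrix $Q$. In the first case, $Q$ is the adjacency matrix and $u$ is the indicator of $v$. In the second, $Q$ is the $s$-th tensor power of the adjacency matrix and $u$ is the indicator of $\{(x,\dots,x):x\in V(G)\}$. Hence $f(m)=\sum_ic_i\lambda_i^m$ with $c_i\ge0$ and $\lambda_i$ real, and H\"older's inequality gives the bound.
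\end{proof}

We fix an order on the leaves of every tree $S$. The \emph{leaf vector} of a homomorphism from $S$ to $G$ lists the images of the leaves. The next definition is a variant of the strong tuples of \cite{JQ}.

\begin{definition}
A tuple of vertices of $G$ is \emph{$h$-strong for $S$} if, for every set $X$ of at most $h$ vertices, some copy of $S$ with this leaf vector has no non-leaf vertex in $X$.
\end{definition}

\begin{lemma}\label{pair}
Let $S$ be a tree with at least two edges. Choose $(\phi,\phi')$ uniformly among the ordered pairs of homomorphisms from $S$ to $G$ with the same leaf vector. Suppose that with probability at least $1-\e$, the map $\phi$ is injective and $\phi(v)\ne\phi'(v)$ for every non-leaf $v$. Then the leaf vector is $h$-strong for $S$ with probability at least $1-(2h|V(S)|)^2\e$.
\end{lemma}
\begin{proof}
Condition on a leaf vector that is not $h$-strong, and let $X$ witness this. The maps $\phi,\phi'$ are now independent and identically distributed. Either $\phi$ fails to be injective with probability at least $1/2$, or there are a non-leaf $v$ and a vertex $x\in X$ such that $\phi(v)=x$ with probability at least $1/(2h|V(S)|)$. In both cases the event in the hypothesis fails with conditional probability at least $(2h|V(S)|)^{-2}$. The lemma follows.
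\end{proof}

\section{Finding subdivisions from pairs of trees}

\subsection{Finding subdivisions using closed walks}

We begin with pairs of paths. The next lemma is a counting form of the fact, due to \cite{CJL}, that many heavy paths force $K_{q,q}^k$.

\begin{lemma}\label{cycles}
For all $k\ge2$ and $q\geq 1$ there exists $L_0$ such that the following holds. Let $G$ be a bipartite $n$-vertex graph with maximum degree at most $d$, where $d>0$. If $\sum_vw_{2k}(v,v)\ge L_0nd^k$, then $G$ contains $K_{q,q}^k$.
\end{lemma}
\begin{proof}
Let $Z=\sum_vw_{2k}(v,v)$, and let $x_0x_1\cdots x_{2k-1}x_0$ be a uniformly random closed walk. Fix $0\le i<j<2k$ and put $m=j-i$. The number of closed walks with $x_i=x_j$ is $\sum_vw_m(v,v)w_{2k-m}(v,v)$, which is zero if $m$ is odd. If $m$ is even, Lemma \ref{convex} and concavity bound it by
\[\sum_vw_2(v,v)w_{2k-2}(v,v)\le d\sum_vw_{2k}(v,v)^{1-1/k}\le dn^{1/k}Z^{1-1/k}\le L_0^{-1/k}Z.\]
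So the walk is a cycle with probability at least $1-2k^2L_0^{-1/k}$.

Let $h=|V(K_{q,q}^k)|$. A closed walk is a pair of walks of length $k$ with the same ends. By Lemma \ref{pair} and rotational symmetry, $(x_1,x_{k+1})$ is $h$-strong for the path of length $k$ with probability $1-O_{k,q}(L_0^{-1/k})$.

Now choose $(c,c')$ with probability $w_k(c,c')^2/Z$. Then choose independent uniformly random walks $P_1,\dots,P_q,Q_1,\dots,Q_q$ of length $k$ from $c$ to $c'$. Any two of them form a uniformly random closed walk. Let $a_i$ be the vertex after $c$ on $P_i$, and let $b_j$ be the vertex before $c'$ on $Q_j$. If $L_0$ is large, then with positive probability these $2q$ vertices are distinct and every pair $(a_i,b_j)$ is $h$-strong. We may then join the pairs one at a time by paths of length $k$, each time avoiding all vertices used so far.
\end{proof}

\begin{corollary}\label{clean}
Let $F$ be bipartite, let $k\ge1$ and $0<\alpha<1$, and suppose that $\ex(n,F^k)$ is not $O(n^{1+\alpha})$. Then there exist $K,L\ge1$ such that for every $C\ge1$ there are a bipartite $F^k$-free graph $G$, on $n$ vertices say, and a number $d\ge Cn^\alpha$ satisfying
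\begin{enumerate}
\item[\rm(G1)] every degree of $G$ lies between $d/K$ and $d$;
\item[\rm(G2)] $w_{2j}(v,v)\le Ld^j$ for all $v\in V(G)$ and $0\le j\le k$.
\end{enumerate}
\end{corollary}
\begin{proof}
Every graph has a bipartite subgraph with at least half of its edges. So Lemma \ref{regular} gives a bipartite $F^k$-free graph $G_0$ on $m$ vertices, with maximum degree $d\ge Cm^\alpha$ and minimum degree at least $d/K_0$. In $G_0$ we have $\sum_vw_{2k}(v,v)\le L_0md^k$ for a constant $L_0=L_0(F,k)\geq 1$. This is trivial for $k=1$, and follows from Lemma \ref{cycles} for $k\ge2$.

Let $K=4K_0$ and $L=KL_0$. Delete the vertices with $w_{2k}(v,v)>Ld^k$. There are at most $m/K$ of them, so at least $2md/K-md/K=md/K$ edges remain. Let $G$ be a subgraph of what remains with minimum degree at least $d/K$. Then (G1) holds, and (G2) follows from Lemma \ref{convex} with $a=0$ and $b=2k$.
\end{proof}

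\subsection{Finding subdivisions using strong spiders}

The quantity $\Theta_s(2k)$ counts pairs of homomorphisms with the same leaf vector from the spider with $s$ legs of length $k$. In an almost regular graph, pairs of equal homomorphisms contribute about $nd^{ks}$. The following lemma says that any large constant multiple of this is enough.

\begin{lemma}\label{spiders}
Let $s,k,F$ be as in Theorem \ref{main1}, and let $L\ge1$. There exists $M\ge1$ such that the following holds. Let $G$ be a bipartite $n$-vertex graph satisfying {\rm(G2)} for some $d>0$. If $\Theta_s(2k)\ge Mnd^{ks}$, then $G$ contains $F^k$.
\end{lemma}
\begin{proof}
Write $\Theta=\Theta_s(2k)$ and $\eta=LM^{-1/(2ks)}$. By Lemma \ref{convex}, for $1\le m\le2k$,
\begin{equation}\label{decay}
\Theta_s(2k-m)\le\Theta\,(n/\Theta)^{m/(2k)}\le M^{-1/(2k)}d^{-ms/2}\,\Theta.
\end{equation}
Let $N=\max\{|A|,s\}$. Choose $(c,c')$ with probability $w_{2k}(c,c')^s/\Theta$. Then choose independent uniformly random walks $W_1,\dots,W_N$ of length $2k$ from $c$ to $c'$. Write $W_a(i)$ for the vertex reached by $W_a$ after $i$ steps.

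\medskip
\noindent{\bf Claim 1.} If $0\le i<j\le2k$, then $\Pr(W_1(i)=W_1(j))\le\eta$.

\medskip
\noindent{\it Proof of Claim 1.} Since $G$ is bipartite, we may assume that $j-i=2m$. A walk with $W(i)=W(j)$ arises from a walk of length $2k-2m$ by inserting a closed walk of length $2m$ at step $i$. By (G2), the probability $\pi$ of the event, given $(c,c')$, is therefore at most $Ld^mw_{2k-2m}(c,c')/w_{2k}(c,c')$. By Jensen's inequality and \eqref{decay},
\[(\E\pi)^s\le\E\pi^s\le L^sd^{ms}\Theta_s(2k-2m)/\Theta\le\eta^s.\]

\noindent{\bf Claim 2.} If $1\le i,j\le2k-1$, then $\Pr(W_1(i)=W_2(j))\le\eta$.

\medskip
\noindent{\it Proof of Claim 2.} Reversing all walks if necessary, we may assume that $i\le k$. Let $\pi=\max_y\Pr(W_1(i)=y\mid c,c')$. By conditional independence, the probability in question is at most $\E\pi$. Since $s\ge2$, every vertex $y$ satisfies
\[\sum_cw_i(c,y)^s\le\Big(\sum_cw_i(c,y)^2\Big)^{s/2}=w_{2i}(y,y)^{s/2}\le(Ld^i)^{s/2}.\]
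Hence, by \eqref{decay},
\[(\E\pi)^s\le\E\pi^s\le\frac1\Theta\sum_{c,y,c'}w_i(c,y)^sw_{2k-i}(y,c')^s\le(Ld^i)^{s/2}\,\frac{\Theta_s(2k-i)}\Theta\le\eta^s.\]

By the two claims, with probability $1-O_{F,s,k}(\eta)$ the walks $W_1,\dots,W_N$ are internally disjoint paths with $c\neq c'$. Let $S$ be the spider with $s$ legs of length $k$, and let $x_a=W_a(k)$. For any $s$-set $I\subseteq[N]$, the first halves and the second halves of the walks $W_a$, $a\in I$, form a uniformly random pair of homomorphisms from $S$ with the same leaf vector. Let $h=N(2k+1)+|B|(sk+1)$. By Lemma \ref{pair}, $(x_a)_{a\in I}$ is $h$-strong for $S$ with probability $1-O_{F,s,k}(\eta)$. So if $M$ is large, there is an outcome in which the walks are internally disjoint paths and all these tuples are $h$-strong.

Identify $A$ with a subset of $[N]$ and map $a$ to $x_a$. Map the vertices of $B$ of degree greater than $s$ to $c$ and $c'$, and use halves of the paths $W_a$ for their edges. Treat the other vertices $b\in B$ one at a time. Choose an $s$-set $I\subseteq[N]$ containing the neighbors of $b$. Take a copy of $S$ with leaf vector $(x_a)_{a\in I}$ whose non-leaves avoid the paths $W_a$ and all earlier spiders, and map $b$ to its center. The union of these paths and spiders contains $F^k$.
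\end{proof}

\subsection{Proof of Theorem \ref{main1}}

Suppose that the theorem fails. Apply Corollary \ref{clean} with $\alpha=\frac{s-1}{sk}$ to obtain $K$ and $L$. Let $M$ be given by Lemma \ref{spiders}, choose $C\geq 1$ with $(C/K^2)^{ks}\ge M$, and take the resulting graph $G$. It has at least $n(d/K)^{2k}$ walks of length $2k$. Since $d^{ks}\ge C^{ks}n^{s-1}$, convexity gives
\[\Theta_s(2k)\ge n^2\left(\frac{(d/K)^{2k}}n\right)^s\ge(C/K^2)^{ks}\,nd^{ks}\ge Mnd^{ks}.\]
By Lemma \ref{spiders}, $G$ contains $F^k$, a contradiction.\qed

\subsection{Finding subdivisions using critical trees}\label{critical}

We now prepare the proof of Theorem \ref{main2}. Suppose that it fails, and put
\[s=t+1,\qquad H=(F\fork{t})^k,\qquad\alpha=\frac{rt-1}{krs}.\]
Let $K,L$ be given by Corollary \ref{clean} for $F\fork{t}$. In $F\fork{t}$, the vertices that replace the edges of $F$ form one side and have degree $s$. So Lemma \ref{spiders} applies to $F\fork{t}$; let $M$ be its constant. We choose further constants $L_1,\Lambda,C$ in this order, each large in terms of $F,k,r,t$ and all earlier constants. Let $G,n,d$ be given by Corollary \ref{clean}. The hypothesis $rt-1\ge ks$ says that $\alpha\ge1/r$, so
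\begin{equation}\label{dlarge}
d\ge n^{1/r}.
\end{equation}
Since $G$ is $H$-free, $\Theta_s(2k)\le Mnd^{ks}$. By the Cauchy--Schwarz inequality and (G2), $w_{2j}(x,y)\le Ld^j$ for all $x,y$ and all $j\le k$. Using Lemma \ref{convex} and $r\ge s$, we obtain
\begin{equation}\label{theta}
\Theta_s(2j)\le Mnd^{js}\quad\text{and}\quad\Theta_r(2j)\le L^rMnd^{jr}\qquad(0\le j\le k).
\end{equation}

For $\va=(a_0,\dots,a_t)\in\{0,\dots,k\}^s$, let $S(\va)$ be the spider whose legs $0,\dots,t$ have lengths $a_0,\dots,a_t$. Its \emph{ends} are the far ends of its legs; the end of a leg of length $0$ is the center. We write $|\va|$ for the sum of the coordinates of a vector. If $\vec b\le\va$ coordinatewise, we regard $S(\vec b)$ as a subgraph of $S(\va)$ with the same center.

\begin{definition}
A homomorphism from $S(\va)$ to $G$ is \emph{light} if at most $L_1$ homomorphisms agree with it on all ends, and \emph{heavy} otherwise. A copy of $S(\va)$ is \emph{good} if
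\begin{enumerate}
\item[(i)] its restriction to $S(\vec b)$ is light for every $\vec b\le\va$, and
\item[(ii)] in case $k\ge2$, any two neighbors of its center in the copy have at most $L_1$ common neighbors in $G$.
\end{enumerate}
\end{definition}

Restrictions of a good copy to smaller spiders $S(\vec b)$ are again good.

\begin{lemma}\label{good}
There are at least $\frac14n(d/K)^{ks}$ good copies of $S(k,\dots,k)$.
\end{lemma}
\begin{proof}
As $d\geq C$ is large, there are at least $n(d/K-ks)^{ks}\ge\frac12n(d/K)^{ks}$ copies in all. By H\"older's inequality and \eqref{theta}, the number of pairs of homomorphisms from $S(\va)$ that agree on all ends is
\[\sum_{c,c'}\prod_{j=0}^tw_{2a_j}(c,c')\le\prod_{j=0}^t\Theta_s(2a_j)^{1/s}\le Mnd^{|\va|}.\]
So at most $Mnd^{|\va|}/L_1$ homomorphisms from $S(\va)$ are heavy. Each extends to $S(k,\dots,k)$ in at most $d^{ks-|\va|}$ ways.

If $k\ge2$, then $\sum_{x,y}w_2(x,y)^2=\sum_vw_4(v,v)\le Lnd^2$. So at most $Lnd^2/L_1$ walks of length $2$ have ends with more than $L_1$ common neighbors. Altogether, at most $((k+1)^sM+s^2L)nd^{ks}/L_1$ copies are not good. This is at most $\frac14n(d/K)^{ks}$ when $L_1$ is large.
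\end{proof}

For $\vl=(\ell_1,\dots,\ell_t)\in\{0,\dots,k\}^t$, an \emph{$\vl$-branch} is a good copy of $S(k,\ell_1,\dots,\ell_t)$. The end of leg $0$ is its \emph{apex}, and the other ends are its \emph{feet}. Let $m_\vl(z,z')$ be the number of pairs $(P,P')$ of $\vl$-branches with apexes $z,z'$ and the same vector of feet. Put
\[\tau_\vl=d^{k+|\vl|},\qquad Z_\vl=\sum_{z,z'}m_\vl(z,z')^r,\qquad\zeta_\vl=\frac{Z_\vl}{n\tau_\vl^r},\qquad M_1=(LL_1)^rM.\]
For a vertex $v$ of $S(k,\ell_1,\dots,\ell_t)$, let $m_\vl^v(z,z')$ count those pairs with $P(v)=P'(v)$.

\begin{lemma}\label{counts}
Let $v$ be a vertex of $S(k,\ell_1,\dots,\ell_t)$.
\begin{enumerate}
\item[\rm(a)] If $v$ is not the apex, then for all $z,z',y$, at most $L_1\tau_\vl/d$ of the pairs counted by $m_\vl(z,z')$ have $P(v)=y$.
\item[\rm(b)] If $v$ lies on leg $0$, possibly as the center or the apex, then $\sum_{z,z'}m_\vl^v(z,z')^r\le M_1n\tau_\vl^r$.
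\item[\rm(c)] Suppose that $v$ lies on leg $j\ge1$ at distance $a$ from the center, where $0<a<\ell_j$. Let $\vl'$ be obtained from $\vl$ by changing $\ell_j$ to $a$. Then $\sum_{z,z'}m_\vl^v(z,z')^r\le L^r\zeta_{\vl'}\,n\tau_\vl^r$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Grow $P$ from $z$ one vertex at a time. One of the choices is prescribed, so there are at most $\tau_\vl/d$ possibilities. All ends of $P'$ are now known, and $P'$ is light, so there are at most $L_1$ possibilities for $P'$.

(b) Let $v$ be at distance $i$ from the center. The parts of $P$ and $P'$ between $v$ and the apex form a walk of length $2(k-i)$ from $z$ to $z'$. Given this walk, there are at most $d^{i+|\vl|}$ choices for the rest of $P$. The rest of $P'$ is then a light spider with known ends. Hence
\[m_\vl^v(z,z')\le L_1d^{i+|\vl|}w_{2(k-i)}(z,z'),\]
and \eqref{theta} gives the bound.

(c) Cutting leg $j$ at $v$ in both $P$ and $P'$ leaves a pair counted by $m_{\vl'}(z,z')$. The removed parts form a closed walk of length $2(\ell_j-a)$ at $P(v)$. By (G2), $m_\vl^v(z,z')\le Ld^{\ell_j-a}m_{\vl'}(z,z')$, and $d^{\ell_j-a}\tau_{\vl'}=\tau_\vl$.
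\end{proof}

\begin{definition}
A vector $\vl$ is \emph{critical} if it is minimal, in the coordinatewise order, subject to $\zeta_\vl\ge\Lambda^{|\vl|+1}$.
\end{definition}

\begin{lemma}\label{exists}
A critical vector $\vl$ exists. All its coordinates are positive, and
\begin{equation}\label{gap}
\zeta_\vl\ge\Lambda,\qquad\zeta_{\vl'}\le\zeta_\vl/\Lambda\quad\text{whenever }\vl'\le\vl\text{ and }\vl'\ne\vl.
\end{equation}
\end{lemma}
\begin{proof}
Let $\vec k=(k,\dots,k)$. There are at most $n^t$ vectors of feet. By Lemma \ref{good} and the Cauchy--Schwarz inequality, the average of $m_{\vec k}(z,z')$ over all $n^2$ pairs is at least $d^{2ks}/(16K^{2ks}n^t)$. Since $\tau_{\vec k}=d^{ks}\ge C^{ks}n^{t-1/r}$, convexity gives
\[\zeta_{\vec k}\ge n\left(\frac{d^{ks}}{16K^{2ks}n^t}\right)^r\ge\left(\frac{C^{ks}}{16K^{2ks}}\right)^r\ge\Lambda^{kt+1}.\]
So a critical vector exists, and \eqref{gap} follows from its minimality. If some $\ell_j$ were $0$, then two $\vl$-branches with the same feet would have the same center. Lemma \ref{counts}(b) would then give $\zeta_\vl\le M_1<\Lambda$.
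\end{proof}

Fix a critical vector $\vl$, and write $m,\tau,Z$ for $m_\vl,\tau_\vl,Z_\vl$. Let $T$ be the tree formed by $r$ copies of $S(k,\ell_1,\dots,\ell_t)$ glued at their apexes. Its leaves are the $rt$ feet. Let $\cF$ be the family of homomorphisms from $T$ to $G$ whose restrictions to these $r$ spiders are $\vl$-branches.

Choose $(z,z')$ with probability $m(z,z')^r/Z$. Given $(z,z')$, choose $(P_1,P_1'),(P_2,P_2'),\dots$ independently and uniformly among the pairs counted by $m(z,z')$. Let $\phi$ be the union of $P_1,\dots,P_r$, and let $\phi'$ be the union of $P_1',\dots,P_r'$. Then $(\phi,\phi')$ is uniform among the ordered pairs of members of $\cF$ with the same leaf vector. Let $\mu$ be the distribution of $\phi$, and put
\[\e=(M_1/\Lambda)^{1/(2r)}.\]
By taking $\Lambda$ large we can make $\e$ as small as we wish in terms of $F,k,r,t$ and $L_1$.

\begin{lemma}\label{spread}
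The random map $\phi$ has the following properties.
\begin{enumerate}
\item[\rm(a)] For distinct vertices $u,v$ of $T$, we have $\Pr(\phi(u)=\phi(v))\le\e$.
\item[\rm(b)] For every non-leaf $v$, we have $\E\max_y\Pr(\phi(v)=y\mid\text{the leaf vector of }\phi)\le\e$.
\item[\rm(c)] For every leaf $x$, we have $\E\max_y\Pr(\phi(x)=y\mid\phi|_{T-x})\le\e$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Branches are injective, so we may assume that $u,v$ lie in different branches and neither is the apex. We use conditional independence and Lemma \ref{counts}(a), followed by H\"older's inequality, \eqref{dlarge} and \eqref{gap}:
\[\Pr(\phi(u)=\phi(v))\le\sum_{z,z'}\frac{m(z,z')^{r-1}}Z\cdot\frac{L_1\tau}d\le\frac{L_1\tau n^{2/r}}{dZ^{1/r}}=\frac{L_1n^{1/r}}{d\,\zeta_\vl^{1/r}}\le L_1\Lambda^{-1/r}\le\e.\]

(b) Given $(z,z')$, the probability that $\phi(v)=\phi'(v)$ is $m^v_\vl(z,z')/m(z,z')$. By Jensen's inequality, Lemma \ref{counts}(b),(c) and \eqref{gap},
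\[\Pr(\phi(v)=\phi'(v))^r\le\frac1Z\sum_{z,z'}m^v_\vl(z,z')^r\le\frac{M_1}\Lambda.\]
Thus $\Pr(\phi(v)=\phi'(v))\le\e^2$. Given the leaf vector, $\phi$ and $\phi'$ are independent and identically distributed. So the square of the maximum in (b) has expectation at most $\e^2$, and (b) follows.

(c) Let $u$ be the neighbor of $x$ in $T$, and suppose that $x$ is the end of leg $j$ of its branch. Let $\vl'$ be obtained from $\vl$ by decreasing $\ell_j$ by one. Let $R(\vy,y)$ be the number of members of $\cF$ that map $x$ to $y$ and the other leaves to $\vy$. Then $\sum_{\vy,y}R(\vy,y)^2=Z$, and $\mu$ gives each of these members probability $R(\vy,y)/Z$.

Let $R'(\vy,v)$ be the number of maps on $T-x$ that extend to a member of $\cF$, map $u$ to $v$, and map the leaves other than $x$ to $\vy$. Such a map consists of one $\vl'$-branch and $r-1$ $\vl$-branches. By H\"older's inequality and \eqref{gap},
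\[Z':=\sum_{\vy,v}R'(\vy,v)^2\le\sum_{z,z'}m_{\vl'}(z,z')\,m(z,z')^{r-1}\le Z_{\vl'}^{1/r}Z^{1-1/r}\le\frac Z{\Lambda^{1/r}d}.\]
By the Cauchy--Schwarz inequality, the expectation in (c) is at most
\[\frac1Z\sum_{\vy,v}R'(\vy,v)\max_{y\in N_G(v)}R(\vy,y)\le\frac{\sqrt{Z'}}Z\Big(\sum_{\vy,v}\sum_{y\in N_G(v)}R(\vy,y)^2\Big)^{1/2}\le\sqrt{\frac{dZ'}Z}\le\Lambda^{-1/(2r)}\le\e.\qedhere\]
\end{proof}

\begin{corollary}\label{oneleg}
If $k\ge2$, then at most one coordinate of $\vl$ equals $1$.
\end{corollary}
\begin{proof}
Otherwise the center $v$ of a branch is adjacent to two leaves of $T$. By condition (ii) for good copies, $\phi(v)$ has at most $L_1$ possible values given the leaf vector. This contradicts Lemma \ref{spread}(b), since $\e<1/L_1$.
\end{proof}

\subsection{Proof of Theorem \ref{main2}}

We keep the setting of Section \ref{critical} and find a copy of $H$ in $G$. It remains to lengthen leg $j$ of each branch by $k-\ell_j$ edges. We do this with two random moves on a map $\psi\in\cF$.
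\begin{itemize}
\item A \emph{refresh} resamples the images of all non-leaves from $\mu$, conditioned on the leaf vector of $\psi$.
\item A \emph{slide} of a leaf $x$ resamples the image of $x$ from $\mu$, conditioned on $\psi|_{T-x}$.
\end{itemize}
Each move uses new randomness and preserves the distribution $\mu$. Suppose that $\psi$ has distribution $\mu$, and that $Y$ is any random vertex determined before the move. By Lemma \ref{spread}(b),(c),
\begin{equation}\label{fresh}
\text{the new image of any given resampled vertex equals $Y$ with probability at most $\e$.}
\end{equation}

Let $N=\max\{|A|,r\}$, identify $A$ with a subset of $[N]$, and take the random branches $P_1,\dots,P_N$ defined before Lemma \ref{spread}. For $i\in[N]$ and $j\in[t]$, define a \emph{root} $\rho_{i,j}$ as follows. If $k-\ell_j$ is even, it is the $j$-th foot of $P_i$. If $k-\ell_j$ is odd, it is the neighbor of that foot in $P_i$. Roots in the same branch are distinct: this is clear if $k=1$, and follows from Corollary \ref{oneleg} if $k\ge2$. No root is the apex. So by Lemma \ref{spread}(a), any two given roots coincide with probability at most $\e$.

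For each $b\in B$, fix an $r$-set $I_b\subseteq[N]$ containing the neighbors of $b$. We treat the vertices $b$ one after another. For each of them, start with the map $\psi$ formed by the branches $P_i$, $i\in I_b$. It has distribution $\mu$. Let $x_{i,j}$ be the leaf of $T$ that corresponds to the $j$-th foot of $P_i$. We grow a walk from $\rho_{i,j}$ to the current image of $x_{i,j}$, starting with the walk of length $0$ at $\rho_{i,j}$.
\begin{enumerate}
\item For each $(i,j)$ with $k-\ell_j$ odd, slide $x_{i,j}$ and append its new image to its walk. No refresh has been made yet, so this image is adjacent to $\rho_{i,j}$.
\item For each $(i,j)$, repeat the following $\lfloor(k-\ell_j)/2\rfloor$ times. Refresh, and append the new image of the neighbor of $x_{i,j}$ to the walk of $x_{i,j}$. Then slide $x_{i,j}$ and append its new image. This adds two edges to that walk and does not move any other leaf.
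\item Refresh once more.
\end{enumerate}
At the end, the walk of $x_{i,j}$ has length $k-\ell_j$ and joins $\rho_{i,j}$ to $\psi(x_{i,j})$. Together with the final map $\psi$, these walks form a homomorphism $\psi_b$ from $T_{r,t}^k$ to $G$ whose leaves are the roots $\rho_{i,j}$ with $i\in I_b$ and $j\in[t]$.

The image under $\psi_b$ of every non-leaf of $T_{r,t}^k$ was produced by a move, and the current map has distribution $\mu$ at all times. Make a list of all the roots and of the images of all non-leaves under all the maps $\psi_b$. The list has at most $q=Nt+|B|(krs+1)$ entries. We claim that any two given entries coincide with probability at most $\e$. For two roots this was shown above. Two entries produced by the same move come from Step 3, and Lemma \ref{spread}(a) applies to them. In every other case, one entry is determined before the move that produces the other, and \eqref{fresh} applies.

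Since $q^2\e<1$, there is an outcome in which all entries are distinct. Map the $t$ copies of each $a\in A$ to $\rho_{a,1},\dots,\rho_{a,t}$, and map each $b\in B$ to the center of $\psi_b$. The union of the trees $\psi_b$ then contains $H$. This contradiction completes the proof.\qed

\section{Concluding remarks}\label{remarks}

Let $T$ be a tree rooted at its leaves. For a nonempty set $U$ of non-roots, let $e(U)$ be the number of edges that meet $U$. Let $\rho(T)$ be the value of $e(U)/|U|$ for the set of all non-roots. The tree is \emph{balanced} if $e(U)\ge\rho(T)|U|$ for all $U$. Bukh and Conlon \cite{BC} proved that if $T$ is balanced and $p$ is large, then the $p$-th power of $T$ has Tur\'an number $\Omega(n^{2-1/\rho(T)})$.

Stars are balanced, and so is $T_{r,t}$ for $r\ge t$. It is standard that subdividing preserves balance. Indeed, let $T$ be balanced with $\rho=\rho(T)$, and let $U$ be a set of non-roots of $T^k$ that meets $q$ of the paths replacing edges. Then
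\[|U\cap V(T)|\le q/\rho,\qquad|U\setminus V(T)|\le e(U)-q,\qquad e(U)\le kq.\]
Hence $|U|\le e(U)\big(1-(1-1/\rho)/k\big)$, with equality for the set of all non-roots. Applied to $K_{1,s}$, this shows that Theorem \ref{main1} is tight whenever $F$ contains $K_{s,p}$ with $p$ large. Applied to $T_{r,t}$, together with Theorem \ref{main2}, it gives the following.

\begin{proposition}
Let $r\ge t+1$ and $rt-1\ge k(t+1)$. For all sufficiently large $p$, the $p$-th power of $T_{r,t}^k$ has Tur\'an number $\Theta\big(n^{1+\frac{rt-1}{kr(t+1)}}\big)$.
\end{proposition}

We also record the cases of Conjecture \ref{KKL} that are now settled for every admissible value of $\alpha$.

\begin{corollary}
Conjecture \ref{KKL} holds for the following graphs $F$:
\begin{enumerate}
\item[\rm(i)] bipartite graphs with degrees at most $s$ on one side that contain $K_{s,p}$, where $s\geq 2$ and $p>(s-1)!$;
\item[\rm(ii)] all sufficiently large powers of $T_{r,t}$, where $r\ge t+2\ge3$.
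\end{enumerate}
\end{corollary}
\begin{proof}
In case (i), the norm graphs of \cite{ARS} force $\alpha\ge1-1/s$, and Theorem \ref{main1} applies with $k=2$. In case (ii), the bound of \cite{BC} forces $\alpha\ge\frac{rt-1}{r(t+1)}$. If $t\ge2$, Theorem \ref{main2} applies with $k=2$. If $t=1$, then $F^2=K_{r,p}^4$ for some $p$, and Theorem \ref{main1} applies with $k=4$.
\end{proof}

The hypothesis $rt-1\ge k(t+1)$ was used only through \eqref{dlarge}, to keep different branches apart in Lemma \ref{spread}(a). We do not know whether it can be removed for $t\ge2$.

\end{document}
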